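# An elementary proof of the local Paley–Wiener theorem for compact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local Paley–Wiener theorem of Ólafsson and Schlichtkrull. It uses only textbook structure theory and the Euclidean Paley–Wiener theorem. The support theorem comes from one integration by parts, and the holomorphic extension from one linear ordinary differential equation. The proof works up to the injectivity radius.

## 1. The theorem

Let $U$ be a compact connected semisimple Lie group with an involution $\theta$, let $U_0^\theta\subset K\subset U^\theta$, and let $M=U/K$, with base point $o$ and the Killing metric. We do not assume that $K$ is connected or that $M$ is simply connected.

Let $\mathfrak a$ be a maximal abelian subspace of the $(-1)$-eigenspace of $\theta$. Restricted roots and weights are imaginary on $\mathfrak a$, and we represent the functional $i\langle\lambda,\cdot\rangle$ by the vector $\lambda\in\mathfrak a_{\mathbb C}$. Thus roots and weights are real vectors, and $\|\operatorname{Re}\lambda\|$ in [OS1] becomes $|\operatorname{Im}\lambda|$. The form $\langle\cdot,\cdot\rangle$ is complex bilinear, and for a root $\alpha$ we write $\alpha(H)=\langle\alpha,H\rangle$.

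Let $W$ be the Weyl group, $\mathfrak a_+$ the open positive chamber, $m_\alpha\ge1$ the root multiplicities, and $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$. Let $\Lambda^+$ be the set of highest restricted weights of the $K$-spherical representations of $U$. For $\mu\in\Lambda^+$, let $\psi_\mu$ be the spherical function and $d(\mu)$ the dimension of the representation. The Fourier coefficients of a $K$-invariant function $f$ are
$$\tilde f(\mu)=\int_M f\,\overline{\psi_\mu}\,dx,$$
where $dx$ has total mass 1.

Let $C_r^\infty(M)^K$ be the space of smooth $K$-invariant functions supported in the closed ball of radius $r$ about $o$. Consider entire functions on $\mathfrak a_{\mathbb C}$ satisfying
$$|\varphi(\lambda)|\le C_N(1+|\lambda|)^{N}e^{r|\operatorname{Im}\lambda|}.$$
Write $\varphi\in\mathcal E_r$ if this holds for some $N\in\mathbb Z$, and $\varphi\in\mathcal D_r$ if it holds for all $N\in\mathbb Z$. Put
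$$\mathrm{PW}_r=\{\varphi\in\mathcal D_r:\ \lambda\mapsto\varphi(\lambda-\rho)\text{ is $W$-invariant}\}.$$

**Theorem.** *Let $R$ be the injectivity radius of $M$, and let $0<r<R$.*

*(i) If $f\in C_r^\infty(M)^K$, then $\tilde f$ extends to a function in $\mathrm{PW}_r$.*

*(ii) If $\varphi\in\mathrm{PW}_r$, there is a unique $f\in C_r^\infty(M)^K$ with $\tilde f=\varphi$ on $\Lambda^+$. This part holds for every $r>0$.*

*(iii) A function in $\mathrm{PW}_r$ is determined by its values on $\Lambda^+$.*

*Hence the Fourier transform followed by extension is a bijection $C_r^\infty(M)^K\to\mathrm{PW}_r$.*

### Previous results

Special cases are due to Beurling and Koornwinder (rank one, see [Ko]), Gonzalez (compact groups, [Go]), Branson, Ólafsson and Pasquale (even multiplicities, [BOP]), and Camporesi (complex Grassmannians, [Ca]).

The general theorem, for some sufficiently small $R>0$, is due to Ólafsson and Schlichtkrull [OS1, Theorem 4.2]. Their proof, as corrected in [OS3], has the following ingredients.

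- Part (i) uses Opdam's construction of, and estimate for, the hypergeometric functions of a root system [Op].
- Part (ii) is reduced to Gonzalez's theorem. The reduction uses Cowling's extension theorem [Co], Rais's decomposition theorem for functions of exponential type, and the Harish-Chandra isomorphism.
- Part (iii) uses Carlson's theorem.

The later treatments known to me [OS2, OS3, OW, HO] either invoke this theorem or follow the same route. Ho and Ólafsson [HO] also doubled the domain of Opdam's estimate.

### What is new

The proof below uses none of these ingredients and no lemma of [OS1]. Part (ii) follows from an energy inequality for a first-order operator on the maximal torus of $M$. Part (i) follows by solving the eigenvalue equation of the same operator along line segments. Part (iii) follows from a Fourier series inequality. Everything beyond the standard facts in §2 is proved in full.

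The proof also gives the injectivity radius as the value of $R$. This was expected but left open in [OS1, Remark 4.3], and I know of no earlier proof.

Several devices are borrowed. The operators in §4 are Cherednik's [Ch], and their diagonalization is due to Heckman and Opdam [Op, §2]. The system in §6 is the Knizhnik–Zamolodchikov system restricted to a ray, and its Gronwall estimate follows de Jeu [dJ] and Opdam [Op, §6]. Deducing supports from finite propagation speed is the idea of Cheeger, Gromov and Taylor [CGT], which we implement with Davies–Gaffney exponential weights. The multipliers in §3 are Fourier transforms of Ehrenpreis-type convolution powers.

## 2. Standard facts

Put $\Gamma=\{H\in\mathfrak a:\exp H\in K\}$. This is a $W$-invariant lattice, and $H\mapsto\exp H\cdot o$ identifies $T=\mathfrak a/\Gamma$ with a flat torus in $M$. Its characters are $e_\nu(H)=e^{i\langle\nu,H\rangle}$, where $\nu$ runs through
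$$\Lambda=\{\nu\in\mathfrak a:\langle\nu,\Gamma\rangle\subset2\pi\mathbb Z\}.$$

**(F1) Polar coordinates** ([H1, Ch. VII], [H2, p. 190], [Sa]). Every $K$-orbit meets $T$. The distance in $M$ from $o$ to $H\in T$ is $\ell(H)=\operatorname{dist}(H,\Gamma)$, and $2R$ is the length of a shortest nonzero vector of $\Gamma$. A $K$-invariant function $f$ restricts to a $W$-invariant function on $T$, and
$$\int_Mf\,dx=\int_Tf\,\delta\,dH,\qquad \delta(H)=\text{const}\cdot\prod_{\alpha>0}|\sin\alpha(H)|^{m_\alpha}.$$

**(F2) Highest weights** ([H1, Ch. VII, §8], [H2, Ch. V, §4]; see [Ta, Ch. II] for general $K$). For each root $\alpha$ we have $2\alpha\in\Lambda$ and $2\pi\alpha/|\alpha|^2\in\Gamma$. In particular, $\langle\nu,\alpha\rangle/|\alpha|^2\in\mathbb Z$ for $\nu\in\Lambda$, and
$$|\alpha(H)|<\pi\quad\text{whenever }|H|<R. \tag{1}$$
Moreover $\Lambda^+=\Lambda\cap\overline{\mathfrak a_+}$. The matrix coefficient $\psi_\mu$ restricts to a trigonometric polynomial on $T$ with $\overline{\psi_\mu(H)}=\psi_\mu(-H)$. Its frequencies are restricted weights of the representation, so they lie in the convex hull of $W\mu$.

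**(F3) Fourier series** ([H2, Ch. V]). The $\psi_\mu$ form an orthogonal basis of $L^2(M)^K$, with $\|\psi_\mu\|^2=1/d(\mu)$ and $|\psi_\mu|\le\psi_\mu(o)=1$. If $\Delta$ is the Laplacian and $L=|\rho|^2-\Delta$, then $L\psi_\mu=|\mu+\rho|^2\psi_\mu$. The dimension $d(\mu)$ grows polynomially. For rapidly decreasing $c(\mu)$, the series $\sum d(\mu)c(\mu)\psi_\mu$ converges uniformly to a smooth function.

**(F4) The Euclidean Paley–Wiener theorem** ([Hö, Theorem 7.3.1]). Put $\hat g(\lambda)=\int_{\mathfrak a}g(X)e^{i\langle\lambda,X\rangle}dX$. Then $\mathcal D_r$ consists of the transforms of smooth functions supported in $\{|X|\le r\}$, and $\mathcal E_r$ consists of the transforms of distributions supported there. Consequently, an element of $\mathcal E_r$ that decreases rapidly on $\mathfrak a$ lies in $\mathcal D_r$.

## 3. Proof of (iii)

Part (iii) is a special case of the following lemma.

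**Lemma 1.** *If $r<R$ and $\Phi\in\mathcal E_r$ vanishes on $\Lambda\cap\mathfrak a_+$, then $\Phi=0$.*

*Proof.* Choose $\varepsilon>0$ with $r+2\varepsilon<R$, and $b\in\mathcal D_\varepsilon$ with $b(0)=1$. Replacing $\Phi$ by $\Phi b$, we may assume $\Phi\in\mathcal D_{r+\varepsilon}$.

Let $\Psi=\hat g$ be any element of $\mathcal D_{r+2\varepsilon}$. The ball supporting $g$ embeds in $T$, so on this ball $g=\operatorname{vol}(T)^{-1}\sum_{\nu\in\Lambda}\Psi(\nu)e_{-\nu}$. Hence
$$\sup_{\mathfrak a}|\Psi|\le\|g\|_{L^1}\le\sum_{\nu\in\Lambda}|\Psi(\nu)|. \tag{2}$$

Choose $a>0$ such that $|b(\eta)|\le e^{-1}$ for real $\eta$ with $|\eta|\ge a$. Let $\xi$ be any point at distance greater than $a$ from $\mathfrak a\setminus\mathfrak a_+$. For $t\ge1$ and $n=\lfloor t\rfloor$, apply (2) to
$$\Psi(\lambda)=\Phi(\lambda)\,b\Big(\frac{\lambda-t\xi}{n}\Big)^{n},$$
which lies in $\mathcal D_{r+2\varepsilon}$. Only points $\nu\notin\mathfrak a_+$ contribute to the sum. Since $\mathfrak a_+$ is a cone, they satisfy $|\nu-t\xi|\ge ta\ge na$. Therefore
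$$|\Phi(t\xi)|=|\Psi(t\xi)|\le e^{-n}\sum_{\nu\in\Lambda}|\Phi(\nu)|=O(e^{-t}).$$

Thus $t\mapsto\Phi(t\xi)\Phi(-t\xi)$ decays exponentially on $\mathbb R$, so its inverse Fourier transform is real analytic. By (F4) in one variable, that transform also has compact support, so it is zero. Hence $\Phi(\xi)\Phi(-\xi)=0$ for all $\xi$ in a nonempty open subset of $\mathfrak a$. Since $\Phi$ is entire, $\Phi=0$. ∎

## 4. A first-order operator

Let $\mathcal P$ be the space of trigonometric polynomials on $T$, with inner product $\int_Tu\bar v\,\delta\,dH$ and norm $\|\cdot\|$. Let $s_\alpha$ be the reflection in $\alpha$, and write $s_\alpha u=u\circ s_\alpha$. For $X\in\mathfrak a$ define
$$
\begin{aligned}
D_Xu&=\partial_Xu+\frac12\sum_{\alpha>0}m_\alpha\alpha(X)\big[(\cot\alpha)(u-s_\alpha u)-i\,s_\alpha u\big]\\
&=\partial_Xu-i\langle\rho,X\rangle u+i\sum_{\alpha>0}m_\alpha\alpha(X)\frac{u-s_\alpha u}{1-e_{-2\alpha}}.
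\end{aligned}\tag{3}
$$
The two lines agree because $2i/(1-e^{-2ix})=\cot x+i$. For $\nu\in\Lambda$ put $n=\langle\nu,\alpha\rangle/|\alpha|^2\in\mathbb Z$. Then $s_\alpha\nu=\nu-2n\alpha$, and a geometric sum gives
$$
\frac{e_\nu-s_\alpha e_\nu}{1-e_{-2\alpha}}=
\begin{cases}\ \ \sum_{0\le j<n}e_{\nu-2j\alpha},&n\ge0,\\[2pt]
-\sum_{n\le j<0}e_{\nu-2j\alpha},&n<0.\end{cases}\tag{4}
$$
In particular, $D_X$ preserves $\mathcal P$.

**Lemma 2.** *For $u,v\in\mathcal P$ and every $W$-invariant Lipschitz function $\omega$ on $T$,*
$$\int_T\omega\,\big(D_Xu\;\bar v+u\,\overline{D_Xv}\big)\,\delta\,dH=-\int_T(\partial_X\omega)\,u\bar v\,\delta\,dH.$$
*In particular, $D_X$ is skew-Hermitian.*

*Proof.* The function $\delta$ is Lipschitz, and $\partial_X\delta=\delta\sum_{\alpha>0}m_\alpha\alpha(X)\cot\alpha$ almost everywhere. Put $q_\alpha=(\cot\alpha+i)(s_\alpha u)\,\bar v\,\delta$, which is bounded because $m_\alpha\ge1$. The first line of (3) gives
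$$\big(D_Xu\;\bar v+u\,\overline{D_Xv}\big)\delta=\partial_X(u\bar v\delta)-\frac12\sum_{\alpha>0}m_\alpha\alpha(X)\,(q_\alpha-s_\alpha q_\alpha).$$
Multiply by $\omega$ and integrate. The sum contributes zero because $s_\alpha\omega=\omega$. Now integrate the first term by parts. ∎

**Lemma 3.** *There are an orthonormal basis $(E_\nu)_{\nu\in\Lambda}$ of $\mathcal P$ and vectors $\nu^*\in\mathfrak a$ such that*
$$D_XE_\nu=i\langle\nu^*,X\rangle E_\nu\qquad(X\in\mathfrak a).$$
*They have the following properties for each $\mu\in\Lambda^+$.*

*(a) If $\nu\in W\mu$, then $\nu=w\mu$ and $\nu^*=w(\mu+\rho)$ for some $w\in W$.*

*(b) The space $\mathcal H_\mu=\operatorname{span}\{E_\nu:\nu\in W\mu\}$ is $W$-stable, and its $W$-invariant elements are the multiples of $\psi_\mu$.*

*Proof.* Fix $\xi\in\mathfrak a_+$. Enumerate $\Lambda^+$ as $\mu_0,\mu_1,\dots$ in order of nondecreasing length. List $\Lambda$ orbit by orbit as $W\mu_0,W\mu_1,\dots$, with each orbit in order of nonincreasing $\langle\nu,\xi\rangle$.

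Every frequency in (4) other than $\nu$ comes before $\nu$ in this list. Indeed, those strictly between $\nu$ and $s_\alpha\nu$ are shorter than $\nu$. A frequency $s_\alpha\nu\ne\nu$ occurs only if $n<0$, and then $\langle s_\alpha\nu,\xi\rangle>\langle\nu,\xi\rangle$. The frequency $\nu$ itself occurs exactly when $n>0$. So $D_X$ is triangular in the basis $(e_\nu)$, with diagonal entries $i\langle\nu^*,X\rangle$, where
$$\nu^*=\nu+\frac12\sum_{\alpha>0}\pm\, m_\alpha\alpha$$
and the sign is $+$ exactly when $\langle\nu,\alpha\rangle>0$.

This is the sign of $\langle\nu-\varepsilon\xi,\alpha\rangle$ for all small $\varepsilon>0$. If $w\mathfrak a_+$ is the chamber containing these points $\nu-\varepsilon\xi$, then $w^{-1}\nu\in\Lambda^+$ and $\nu^*=\nu+w\rho$. This proves (a).

Apply Gram–Schmidt to $(e_\nu)$ to obtain $(E_\nu)$. In this orthonormal basis $D_X$ is still triangular, with the same diagonal entries. Being skew-Hermitian, it is diagonal.

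Let $\mathcal P_j$ be the span of the $e_\nu$ with $\nu\in W\mu_0\cup\dots\cup W\mu_j$, and let $\mathcal P_{-1}=0$. Then $\mathcal H_{\mu_j}$ is the orthogonal complement of $\mathcal P_{j-1}$ in $\mathcal P_j$. Since $W$ acts unitarily, $\mathcal H_{\mu_j}$ is $W$-stable and isomorphic to the permutation representation on $W\mu_j$. Its invariants therefore form a line. By (F2),
$$\psi_{\mu_j}\in\mathcal P_j^W=\mathcal H_{\mu_0}^W\oplus\dots\oplus\mathcal H_{\mu_j}^W.$$
By (F1) and (F3), $\psi_{\mu_j}$ is orthogonal to $\psi_{\mu_0},\dots,\psi_{\mu_{j-1}}$, which by induction span all summands but the last. This proves (b). ∎

## 5. Proof of (ii)

Define $e^{D_X}$ on $\mathcal P$ by $e^{D_X}E_\nu=e^{i\langle\nu^*,X\rangle}E_\nu$. For $\tau\ge0$ put $\|u\|_\tau=\|e^{\tau\ell}u\|$.

The distance function $\ell$ is $W$-invariant and 1-Lipschitz. For $u\in\mathcal P$ and $u_t=e^{tD_X}u$, Lemma 2 with $\omega=e^{2\tau\ell}$ gives
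$$\frac d{dt}\|u_t\|_\tau^2=-\int_T\partial_X(e^{2\tau\ell})\,|u_t|^2\,\delta\,dH\le2\tau|X|\,\|u_t\|_\tau^2.$$
Hence
$$\|e^{D_X}u\|_\tau\le e^{\tau|X|}\|u\|_\tau. \tag{5}$$

Now let $r>0$ be arbitrary and let $\varphi\in\mathrm{PW}_r$. By (F4), $\varphi(\lambda-\rho)=\hat g(\lambda)$ for a smooth $g$ supported in $\{|X|\le r\}$. Put
$$Au=\int_{\mathfrak a}g(X)\,e^{D_X}u\,dX\qquad(u\in\mathcal P).$$
Then $AE_\nu=\hat g(\nu^*)E_\nu$. Since $\hat g$ is $W$-invariant, Lemma 3 shows that $A$ is the scalar $\varphi(\mu)$ on $\mathcal H_\mu$. In particular, $A\psi_\mu=\varphi(\mu)\psi_\mu$.

By (5),
$$\|Au\|_\tau\le\|g\|_{L^1}\,e^{\tau r}\,\|u\|_\tau.$$
Each norm $\|\cdot\|_\tau$ is equivalent to $\|\cdot\|$, so $A$ and this inequality extend by density to $L^2(T,\delta\,dH)$.

Let $h_\varepsilon$ be the indicator function of the ball of radius $\varepsilon$ about $o$ in $M$, normalized to have integral 1. Then $\|h_\varepsilon\|_\tau\le e^{\tau\varepsilon}\|h_\varepsilon\|$. So $\|e^{\tau(\ell-r-\varepsilon)}Ah_\varepsilon\|$ stays bounded as $\tau\to\infty$. It follows that
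$$Ah_\varepsilon=\sum_{\mu\in\Lambda^+}d(\mu)\,\varphi(\mu)\,\tilde h_\varepsilon(\mu)\,\psi_\mu$$
vanishes almost everywhere on the open set $\{\ell>r+\varepsilon\}$. Since $|\tilde h_\varepsilon|\le1$, the series converges uniformly, so its sum is continuous and vanishes on all of this set.

As $\varepsilon\to0$ we have $\tilde h_\varepsilon(\mu)\to1$. By dominated convergence, the sum tends uniformly to
$$f=\sum_{\mu\in\Lambda^+}d(\mu)\,\varphi(\mu)\,\psi_\mu .$$
Thus $f$ vanishes on $\{\ell>r\}$. By (F1) and (F3), $f\in C_r^\infty(M)^K$ and $\tilde f=\varphi$ on $\Lambda^+$. Uniqueness holds because the $\psi_\mu$ are a basis of $L^2(M)^K$. ∎

## 6. Proof of (i)

**Lemma 4.** *Let $0<r<R$. There is a continuous function $F(\lambda,H)$ on $\mathfrak a_{\mathbb C}\times\{|H|\le r\}$, entire in $\lambda$, such that*
$$|F(\lambda,H)|\le Ce^{r|\operatorname{Im}\lambda|},\qquad F(\nu^*,H)=\psi_\mu(H)\quad(\mu\in\Lambda^+,\ \nu\in W\mu).$$

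*Proof.* For $|H|\le r$, consider the following equation for a function $y\colon[0,1]\to\mathbb C^W$:
$$y'(t)+t^{-1}Sy(t)=Q(t)y(t)\qquad(0<t\le1). \tag{6}$$
Here, with $\kappa(x)=x^{-1}-\cot x$,
$$
\begin{aligned}
(Sy)_w&=\frac12\sum_{\alpha>0}m_\alpha(y_w-y_{s_\alpha w}),\\
(Q(t)y)_w&=i\langle\lambda,wH\rangle y_w+\frac12\sum_{\alpha>0}m_\alpha\alpha(wH)\Big[\kappa\big(t\alpha(wH)\big)(y_w-y_{s_\alpha w})+i\,y_{s_\alpha w}\Big].
\end{aligned}
$$
For $\lambda=\nu^*$, the vector $y_w(t)=E_\nu(twH)$ is a solution. Indeed, for regular $H$, the $w$-component of (6) is the equation $D_{wH}E_\nu=i\langle\nu^*,wH\rangle E_\nu$ evaluated at $twH$. The other $H$ follow by continuity.

We now solve (6) for every $\lambda$. The function $\kappa$ is smooth on $(-\pi,\pi)$, so by (1) the matrix $Q$ is continuous in $(t,\lambda,H)$, including at $t=0$. Each map $(y_w)\mapsto(y_{s_\alpha w})$ is a unitary involution, so $S$ is Hermitian and positive semidefinite. Also $S\mathbf 1=0$, where $\mathbf 1=(1,\dots,1)$.

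Equation (6) says that $(t^Sy)'=t^SQy$. With the initial condition $y(0)=c\mathbf 1$, it is therefore equivalent, for continuous $y$, to the Volterra equation
$$y(t)=c\mathbf 1+\int_0^t(\sigma/t)^S\,Q(\sigma)\,y(\sigma)\,d\sigma .$$
Since $\|(\sigma/t)^S\|\le1$, the $k$-th power of this integral operator on $C([0,1],\mathbb C^W)$ has norm at most $(\max_t\|Q(t)\|)^k/k!$. So there is a unique solution, given by the Neumann series. It is continuous in $(t,\lambda,H)$ and entire in $\lambda$.

Take $c=1$ and define
$$F(\lambda,H)=\frac1{|W|}\sum_{w\in W}y_w(1).$$
Since $S\ge0$, equation (6) gives
$$\frac12\frac d{dt}|y|^2\le\operatorname{Re}(Qy,y)\le\big(r|\operatorname{Im}\lambda|+C_0\big)|y|^2,$$
with $C_0$ independent of $t$, $\lambda$ and $H$. Integrating this inequality proves the bound on $F$.

Finally, let $\nu\in W\mu$ and $\lambda=\nu^*$. By uniqueness, $E_\nu(wH)=E_\nu(0)\,y_w(1)$ for $|H|\le r$. In particular $E_\nu(0)\ne0$, since a nonzero trigonometric polynomial cannot vanish on a ball. By Lemma 3(b), the $W$-average of $E_\nu$ is a multiple of $\psi_\mu$, and evaluation at $0$ shows that it is $E_\nu(0)\psi_\mu$. Averaging over $w$ and dividing by $E_\nu(0)$ gives $\psi_\mu(H)=F(\nu^*,H)$. ∎

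Let $f\in C_r^\infty(M)^K$, and put
$$\Phi_f(\lambda)=\int_{|H|\le r}f(H)\,F(\lambda,-H)\,\delta(H)\,dH .$$
By Lemma 4, $\Phi_f$ lies in $\mathcal E_r$ and is bounded on $\mathfrak a$. The ball $\{|H|\le r\}$ embeds in $T$, so (F1) gives
$$\Phi_f(\nu^*)=\tilde f(\mu)\qquad(\mu\in\Lambda^+,\ \nu\in W\mu). \tag{7}$$

If $\mu\in\Lambda\cap\mathfrak a_+$, its stabilizer in $W$ is trivial. Lemma 3(a) then gives $(w\mu)^*=w(\mu+\rho)$ for every $w\in W$. By (7) and (F3), the identities
$$\Phi_f(w\lambda)=\Phi_f(\lambda),\qquad \Phi_{L^kf}(\lambda)=\langle\lambda,\lambda\rangle^k\,\Phi_f(\lambda)\qquad(w\in W,\ k\ge1)$$
hold for $\lambda\in\rho+(\Lambda\cap\mathfrak a_+)$. Both sides of each identity lie in $\mathcal E_r$, and $\mathcal E_r$ is invariant under translation by $\rho$. By Lemma 1, the identities hold for all $\lambda$.

Each $\Phi_{L^kf}$ is bounded on $\mathfrak a$, so the second identity shows that $\Phi_f$ decreases rapidly on $\mathfrak a$. Hence $\Phi_f\in\mathcal D_r$ by (F4). The first identity, together with (7) and Lemma 3(a), gives $\Phi_f(\mu+\rho)=\tilde f(\mu)$ for every $\mu\in\Lambda^+$. Thus $\lambda\mapsto\Phi_f(\lambda+\rho)$ belongs to $\mathrm{PW}_r$ and extends $\tilde f$. This completes the proof of the theorem. ∎

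**Remark.** The radius $R$ cannot be increased in general. On the unit sphere $S^2$ we have $R=\pi$, $\Lambda^+=\{0,1,2,\dots\}$ and $\rho=\frac12$. If $r>\pi$ and $b\in\mathcal D_{r-\pi}$ is even and nonzero, then $\sin(\pi\lambda)\,b(\lambda+\frac12)$ lies in $\mathrm{PW}_r$ and vanishes on $\Lambda^+$, so (iii) fails.
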